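# Prescribing invariant Steklov eigenvalues together with volume and boundary area

Claude

*Autonomous unpublished manuscript*

**Abstract.** Longa proved that, for a compact group $G$ of positive dimension, the normalised first $G$-invariant Steklov eigenvalue has no extremal metric and is unbounded in every invariant conformal class. We show that in every such class one can prescribe exactly any finite part of the invariant spectrum, the volume and the boundary area. Arbitrary multiplicities are possible if and only if the cohomogeneity is at least three. Without the conformal constraint, the same holds for every compact group, with the metric fixed near the boundary. For the trivial group this proves a conjecture of Noutchegueme. We also prescribe normalised invariant eigenvalues of Euclidean domains, extend the nonexistence of extremal metrics to general functionals, and determine which normalisations are bounded on balls of revolution.

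## 1. Introduction

Let $M$ be a compact connected manifold of dimension $n\ge3$ with nonempty boundary. Let $G$ be a compact Lie group, possibly trivial, acting smoothly and effectively on $M$, and let $g_0$ be an invariant metric. All metrics and domains in our statements are smooth.

Write $q$ for the dimension of the principal orbits and $m=n-q$ for the cohomogeneity. Thus $q\ge1$ exactly when $\dim G\ge1$. **We assume throughout that $m\ge2$.** An equivariant collar shows that principal orbits are dense in $\partial M$, so this is the "boundary-nontransitive" condition of [Lo].

The invariant Steklov eigenvalues $0=\sigma_0^G<\sigma_1^G\le\sigma_2^G\le\cdots$ are the min–max values of $\int_M|du|^2/\int_{\partial M}u^2$ on the space $H=H^1(M)^G$ of invariant functions. With the normalisation of [KM], put
$$\bar\sigma_k^G=\sigma_k^G\,|\partial M|\,|M|^{(2-n)/n}.$$

### Previous results

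Following the work of Colbois, Dryden and El Soufi on the Laplacian [CDE], Longa [Lo, Theorems A, B, D] proved the following for $\dim G\ge1$.

- **(A)** No invariant metric is extremal for $\bar\sigma_k^G$.
- **(B)** $\bar\sigma_1^G$ is unbounded on the invariant metrics conformal to $g_0$.
- **(D)** For $G=\mathrm O(n-1)$, $\bar\sigma_1^G$ is unbounded on invariant domains of $\mathbb R^n$ diffeomorphic to a ball.

Without symmetry, Colin de Verdière [CdV] prescribed finitely many Laplace eigenvalues. Lohkamp [Lk] also prescribed the volume, and He and Wang [HW] did so for the Dirichlet problem. Jammes [Ja] prescribed finitely many ordinary Steklov eigenvalues in a conformal class. There the volume and boundary area cannot also be prescribed, by Hassannezhad's bound [Ha].

Large ordinary Steklov eigenvalues under volume constraints were constructed on special classes of manifolds by Cianci and Girouard [CG] and by Girouard and Polymerakis [GP]. Noutchegueme [No, Conjecture 3.3] conjectured that the ordinary $\bar\sigma_1$ is unbounded on every $M$.

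### New results

Call a list $0<a_1\le\dots\le a_N$ **admissible** if $m\ge3$, or if $m=2$ and the list is strictly increasing. In Theorems 1–3, $(a_k)$ is any admissible list.

**Theorem 1.** *Let $\dim G\ge1$ and $V,A>0$. There is an invariant metric $g$ conformal to $g_0$ such that*
$$\sigma_k^G(g)=a_k\quad(1\le k\le N),\qquad |M|_g=V,\qquad|\partial M|_g=A.$$

The case $N=1$ already contains (B). The next theorem needs no assumption on $\dim G$.

**Theorem 2.** *Let $V>0$. There is an invariant metric $g$, equal to $g_0$ near $\partial M$, with $|M|_g=V$ and $\sigma_k^G(g)=a_k$ for $1\le k\le N$.*

Taking $G$ trivial and $a_1\to\infty$ proves Noutchegueme's conjecture, even with the volume and the boundary metric fixed.

**Theorem 3.** *Let $\dim G\ge1$. There is an equivariant embedding $F:M\to M$, isotopic to the identity through equivariant embeddings, such that the domain $\Omega=F(M)$ satisfies $\bar\sigma_k^G(\Omega,g_0)=a_k$ for $1\le k\le N$.*

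This applies to the Euclidean ball and to every closed subgroup $G\subset\mathrm O(n)$ of positive dimension that is not transitive on the sphere. So it contains (D). The next theorem contains (A).

**Theorem 4.** *Let $\dim G\ge1$.*

1. *For every $V>0$ there is a smooth path of invariant metrics through $g_0$ along which the boundary metric and all the $\sigma_k^G$ are constant, while the volume has positive derivative and takes the value $V$.*
2. *Let $\mathcal F$ be a $C^1$ function of $(\sigma_1^G,\dots,\sigma_N^G,|M|,|\partial M|)$ whose last two partial derivatives do not both vanish at $g_0$. Then $\mathcal F$ has nonzero derivative at $g_0$ along some smooth path of invariant metrics. In particular, $g_0$ is not extremal for $\mathcal F$.*

The unboundedness in (D) depends on the normalisation, and we find the exact threshold.

**Theorem 5.** *Let $G=\mathrm O(n-1)$ and $k\ge1$. Every compact invariant domain $\Omega\subset\mathbb R^n$ diffeomorphic to a ball satisfies*
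$$\sigma_k^G(\Omega)^{2n-1}\,|\partial\Omega|^{n+1}\le C_n\,k^{3n-3}\,|\Omega|^{n-2}.$$
*The scale-invariant quantity $\sigma_k^G\,|\partial\Omega|^\alpha|\Omega|^{(1-(n-1)\alpha)/n}$ is bounded on these domains if and only if $\alpha\le\frac{n+1}{2n-1}$.*

In particular, the normalisations by volume alone and by area alone are bounded. Finally, the hypotheses of Theorems 1–3 cannot be dropped.

**Proposition 6.**

1. *If $m=2$, the multiplicity of $\sigma_1^G$ is bounded by a constant depending only on the action.*
2. *If $G$ is finite, then $\bar\sigma_1^G(\Omega,g)$ is bounded over all invariant domains $\Omega\subseteq M$ and all invariant metrics $g$ conformal to $g_0$.*

We do not determine which lists with repeated entries occur when $m=2$.

### Method and conventions

We approximate a weighted graph and then apply Brouwer's theorem. This is Colin de Verdière's strategy [CdV], which Jammes [Ja] adapted to the Steklov problem. The volume is controlled in two ways. One is concentration near an orbit, as in [CDE, Lo]. The other is a laminate that makes the volume small while almost preserving the energy; laminates of this kind come from the theory of polycrystals [Sc]. For domains, we produce boundary weights by oscillations, as in [BN, KL, Lo].

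We use the principal orbit theorem [Br, IV.3]. The union $M_{\rm pr}$ of the principal orbits is open and has full measure. It is a smooth bundle with compact fibres over a connected $m$-manifold with boundary $S=M_{\rm pr}/G$. Compactly supported vector fields on $S$ lift horizontally to invariant vector fields on $M$.

## 2. A stability criterion

### The finite model

Fix an admissible list. Define a graph on $\{0,\dots,N\}$ whose edge set $\mathcal E$ consists of all pairs if $m\ge3$, and of the pairs $\{0,j\}$ if $m=2$. For small $\mu>0$, give the vertices masses $\mu_0=1-N\mu$ and $\mu_1=\dots=\mu_N=\mu$. On $X=\mathbb R^{N+1}/\mathbb R(1,\dots,1)$ put
$$b(\xi)=\min_c\sum_i\mu_i(\xi_i-c)^2,\qquad Q_t(\xi)=\sum_{\{i,j\}\in\mathcal E}t_{ij}(\xi_i-\xi_j)^2\quad(t\in\mathbb R^{\mathcal E}).$$

**Lemma 2.1.** *For every sufficiently small $\mu$ there are a compact convex set $T\subset(0,\infty)^{\mathcal E}$ and $\eta_0>0$ with the following property. Let $\tilde Q_t,\tilde b_t$ $(t\in T)$ be continuous families of quadratic forms on $X$ with $|\tilde Q_t-Q_t|\le\eta_0b$ and $|\tilde b_t-b|\le\eta_0b$. Then, for some $t\in T$, the eigenvalues of $\tilde Q_t$ relative to $\tilde b_t$ are $a_1,\dots,a_N$.*

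*Proof.* Let $m\ge3$. For $1\le k\le N$ set
$$b_k(\xi)=\min_c\sum_{i\le k}\mu_i(\xi_i-c)^2=\frac{\sum_{i<j\le k}\mu_i\mu_j(\xi_i-\xi_j)^2}{\mu_0+\dots+\mu_k}.$$
This is the squared $b$-norm of the orthogonal projection of $\xi$ onto the $k$-dimensional space of mean-zero vectors supported in $\{0,\dots,k\}$. These spaces are nested. Hence, with $a_0=0$, the form
$$\sum_{k=1}^N(a_{N-k+1}-a_{N-k})\,b_k$$
has eigenvalues $a_1,\dots,a_N$ relative to $b$. Its coefficients are nonnegative, and that of $b_N$ is positive. So it equals $Q_{t^*}$ with all $t^*_{ij}>0$.

Let $T\subset(0,\infty)^{\mathcal E}$ be a closed ball centred at $t^*$. The map $t\mapsto Q_t$ is a linear isomorphism onto the space of quadratic forms on $X$. Identify forms with $b$-symmetric operators, and define $\Psi(t)$ by
$$Q_{\Psi(t)}=\tilde b_t^{-1/2}\tilde Q_t\tilde b_t^{-1/2}.$$
Then $|\Psi(t)-t|\le C\eta_0$. For small $\eta_0$, the continuous map $t\mapsto t^*+t-\Psi(t)$ sends $T$ into itself. At a fixed point, $\Psi(t)=t^*$, as required.

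Let $m=2$. Choose $r>0$ so that the intervals $[a_k-r,a_k+r]$ are disjoint and lie in $(0,\infty)$. Let $T=\{t:|t_{0k}/\mu-a_k|\le r\text{ for all }k\}$. In the coordinates $y_k=\xi_k-\xi_0$,
$$Q_t=\sum_k t_{0k}y_k^2,\qquad(1-N\mu)\mu|y|^2\le b\le\mu|y|^2.$$
Take $\mu$ small, and then $\eta_0$ small. By min–max, the ordered eigenvalues $\tilde\lambda_k(t)$ of the perturbed forms satisfy $|\tilde\lambda_k(t)-t_{0k}/\mu|\le r$. So $t\mapsto t+\mu(a-\tilde\lambda(t))$ sends $T$ into itself and has a fixed point. ∎

Fix such $\mu$ and $T$. The forms $Q_t$, $t\in T$, are uniformly equivalent to $b$.

### Comparison with the model

A **system** consists of the following data.

- Invariant metrics $g_t$, numbers $\kappa_t>0$, and invariant probability measures $\nu_t$ on $\partial M$ with smooth positive densities, all $C^0$-continuous in $t\in T$.
- A bounded linear map $P=(P_0,\dots,P_N):H\to\mathbb R^{N+1}$ with $P_i1=1$.
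- Linear right inverses $J_t$ of $P$, with $J_t(1,\dots,1)=1$.

Put $E_t(u)=\kappa_t\int_M|du|_{g_t}^2dv_{g_t}$. Let $0<\lambda_1(t)\le\lambda_2(t)\le\cdots$ be the positive min–max values of $E_t(u)/\int u^2d\nu_t$ on $H$. The system is **$\eta$-good** if the following hold for every $t\in T$.

- **(a)** $E_t(J_t\xi)\le(1+\eta)Q_t(\xi)$ for all $\xi$.
- **(b)** $Q_t(Pu)\le(1+\eta)E_t(u)$ for all $u\in H$.
- **(c)** There is a decomposition $\nu_t=\sum_{i=0}^N\nu_{t,i}$ into nonnegative measures such that $|\nu_{t,i}(\partial M)-\mu_i|\le\eta$ and
$$\sum_i\int(u-P_iu)^2d\nu_{t,i}\le\eta E_t(u)\qquad(u\in H).$$

**Lemma 2.2.** *There is $\eta_1>0$, depending only on the finite model, such that every $\eta_1$-good system has a parameter $t$ with $\lambda_k(t)=a_k$ for $1\le k\le N$.*

*Proof.* Consider an $\eta$-good system. In this proof $C$ and $o(1)$, as $\eta\to0$, depend only on the finite model. Work on $H/\mathbb R$, regard $P$ as a map onto $X$, and put $B_t(u)=\min_c\int(u-c)^2d\nu_t$. The $\lambda_k(t)$ are the eigenvalues of $E_t$ relative to $B_t$.

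By (c) and the triangle inequality, for every constant $c$,
$$\Big|\,\|u-c\|_{L^2(\nu_t)}-\Big(\sum_i\nu_{t,i}(\partial M)(P_iu-c)^2\Big)^{1/2}\Big|\le(\eta E_t(u))^{1/2}.$$
Minimise over $c$, and use $b(Pu)\le CE_t(u)$, which follows from (b). This gives
$$|B_t(u)-b(Pu)|\le o(1)E_t(u).\tag{1}$$
Testing on $J_tX$ gives $\lambda_N(t)\le C$. On $\ker P$, which has codimension $N$, we have $B_t\le o(1)E_t$. Hence $\lambda_{N+1}(t)\to\infty$ uniformly as $\eta\to0$.

Let $\mathcal V_t$ be the span of the first $N$ eigenfunctions. It is a spectral subspace of the norm-continuous family of compact operators $E_t^{-1}B_t$. By the gap just found, it depends continuously on $t$.

Let $u\in\mathcal V_t$ and $w=u-J_tPu$. Then $Pw=0$, and $E_t(w)\le CE_t(u)$ by (a) and (b). Expanding $u$ in eigenfunctions and applying (1) to $w$ gives
$$|E_t(u,w)|\le\big(\lambda_N(t)E_t(u)B_t(w)\big)^{1/2}=o(1)E_t(u).$$
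Therefore
$$(1-o(1))E_t(u)\le E_t(u,J_tPu)\le E_t(u)^{1/2}\big((1+\eta)Q_t(Pu)\big)^{1/2}.$$
With (b), this shows that $Q_t(Pu)=(1+o(1))E_t(u)$ on $\mathcal V_t$. In particular, $P:\mathcal V_t\to X$ is an isomorphism.

Transport $E_t$ and $B_t$ to $X$ by this isomorphism. The resulting forms are continuous in $t$, and they differ from $Q_t$ and $b$ by $o(1)b$. Their relative eigenvalues are $\lambda_1(t),\dots,\lambda_N(t)$. Now apply Lemma 2.1. ∎

Goodness survives a weak kind of perturbation. Consider a system in which only $g_t$ depends on $t$; in particular, the decomposition in (c) is fixed. For continuous families $g_t^j$ of invariant metrics, with energies $E_t^j$, write $g_t^j\rightsquigarrow g_t$ if:

- the $g_t^j$ are equivalent to $g_0$, uniformly in $j$ and $t$; and
- $E^j_{t_j}(u,v_j)\to E_t(u,v)$ whenever $t_j\to t$, $u\in H$, and $v_j\rightharpoonup v$ weakly in $H$.

**Lemma 2.3.** *If such a system is $\eta$-good and $g_t^j\rightsquigarrow g_t$, then replacing $g_t$ by $g_t^j$ gives a $2\eta$-good system for all large $j$.*

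*Proof.* The forms $E_t^j\circ J$ on the finite-dimensional space $X$ converge to $E_t\circ J$ uniformly in $t$. This gives (a).

The inequalities in (b) and (c) have the form $R_t(u)\le cE_t(u)$. Here $R_t$ is unchanged by adding constants. Since the trace is compact, $R_{t_j}(v_j)\to R_t(v)$ whenever $t_j\to t$ and $v_j\rightharpoonup v$.

Suppose that the inequality with a constant $c'>c$ fails for infinitely many $j$. Along a subsequence we find $t_j\to t$ and $v_j\rightharpoonup v$ with $P_0v_j=0$, $E^j_{t_j}(v_j)=1$ and $R_{t_j}(v_j)\ge c'$. Then
$$0\le E^j_{t_j}(v_j-v)\longrightarrow1-E_t(v).$$
Hence $c'\le R_t(v)\le cE_t(v)\le c$, a contradiction. ∎

## 3. A network near a boundary orbit

### The network

Write $x=(x',z)\in\mathbb R^{m-1}\times[0,\infty)$, $I_i=[2i,2i+1]$ and $I=[0,2N+1]$. We define unit cubes $\Sigma_i\subset\mathbb R^{m-1}$, vertex sets $D_i$, and a point $p_e\in\mathbb R^{m-1}$ for each edge $e$.

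If $m\ge3$, let $W=[0,1]^{m-3}$, $\Sigma_i=I_i\times I_i\times W$, and
$$D_i=\big(I\times I_i\times W\times[0,1]\big)\cup\big(\Sigma_i\times[0,3]\big)\cup\big(I_i\times I\times W\times[2,3]\big).$$
Thus $D_i$ is a lower bar and a perpendicular upper bar, joined by a post. For $i<j$, let $p_{ij}$ be the centre of $I_j\times I_i\times W$.

If $m=2$, let $\Sigma_i=I_i$ and
$$D_0=(I_0\times[0,3])\cup(I\times[2,3]),\qquad D_j=I_j\times[0,1]\quad(j\ge1).$$
Let $p_{0j}$ be the centre of $I_j$.

In both cases the $D_i$ are disjoint, and $D_i\supset\Sigma_i\times[0,1]$. The cylinders $Z_e=\{|x'-p_e|<\frac14\}\times(\frac34,\frac94)$ are also disjoint. For $e=\{i,j\}$, the cylinder $Z_e$ meets $\bigcup D_k$ exactly in its parts $z\le1$ and $z\ge2$. One part lies in $D_i$ and the other in $D_j$.

For $\delta>0$ and $t\in T$, let $\Delta_e\subset\mathbb R^{m-1}$ be the closed ball centred at $p_e$ with volume $\delta t_e$. Take $\delta$ so small that all the radii are less than $\frac18$, and put
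$$U_t=\bigcup_iD_i\cup\bigcup_e\big(\Delta_e\times[1,2]\big).$$
Fix $t^*\in T$ and write $U=U_{t^*}$. Fix a half-ball $\mathbb B=\{|x|<r_0,\ z\ge0\}$ so large that $\frac12\mathbb B$ contains $[-1,2N+2]^{m-1}\times[0,4]$.

Every component of $\mathbb B\setminus U$ meets $\{z=0\}$. Indeed, for $m\ge3$ this set is connected. For $m=2$ it consists of the exterior and $N$ pockets with floors $(2j-1,2j)\times\{0\}$.

Choose a cutoff $\chi_e$ supported in $Z_e$ and equal to $1$ on $\{|x'-p_e|\le\frac18\}\times[1,2]$. Flow along $\chi_e\cdot(x'-p_e,0)$ for time $\frac1{m-1}\log(t_e/t_e^*)$, and compose over all edges. These flows preserve $z$ and dilate the tubes. We obtain diffeomorphisms $\psi_t$, smooth in $t$ and independent of $\delta$, with
$$\psi_t(U)=U_t,\qquad\psi_t=\mathrm{id}\ \text{ on }\{z\le\tfrac34\}.$$

### Averages and test functions

Let $P_iu$ be the Lebesgue mean of $u$ on $K_i=\Sigma_i\times[\frac12,\frac34]$.

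Let $Y_0\subset\mathbb B$ be a small connected neighbourhood of the union of $K_0$, of $\mathbb B\setminus\frac12\mathbb B$, and of the segment joining them in the direction $-x_1$ from the centre of $K_0$. We choose it so that its closure meets no $D_i$ with $i\ge1$ and no $\overline{Z_e}$.

Define $J\xi$ to be $\xi_i$ on $D_i$ and $\xi_0$ on $Y_0$. On each tube $\{|x'-p_e|\le\frac18\}\times[1,2]$, interpolate affinely in $z$. Extend $J\xi$ to a Lipschitz function on $\mathbb B$, linearly in $\xi$ and with $J(1,\dots,1)=1$. Then $J$ is independent of $t$ and $\delta$, $PJ=\mathrm{id}$, and
$$\int_{U_t}|\nabla J\xi|^2dx=\delta Q_t(\xi),\qquad|\nabla J\xi|^2\le CQ_t(\xi).\tag{2}$$

**Lemma 3.1.** *Uniformly for $t\in T$ and smooth $u$, as $\delta\to0$,*
$$\delta Q_t(Pu)\le(1+o(1))\int_{U_t\cap\{z\ge1/2\}}|\nabla u|^2dx.\tag{3}$$
*For every continuous $h:\Sigma_i\to[0,\frac12]$, with $C$ independent of $h$,*
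$$\int_{\Sigma_i}|u(x',h(x'))-P_iu|^2dx'\le C\int_{\{x'\in\Sigma_i,\ h(x')\le z\le1\}}|\nabla u|^2dx.\tag{4}$$

*Proof.* Let $\mathcal D$ be the integral on the right of (3). The set $D_i\cap\{z\ge\frac12\}$ is a chain of at most three boxes with overlapping interiors. By the Poincaré and Sobolev trace inequalities, the $L^{2m/(m-1)}$ norm of $u-P_iu$ on their faces is at most $C\mathcal D^{1/2}$. By Hölder's inequality, its $L^2$ norm on an end of a tube is at most $C\delta^{1/(2m)}\mathcal D^{1/2}$. Integrating along the tube of $e=\{i,j\}$ gives
$$(\delta t_e)^{1/2}|P_iu-P_ju|\le\|\partial_zu\|_{L^2(\Delta_e\times[1,2])}+C\delta^{1/(2m)}\mathcal D^{1/2}.$$
Taking the $\ell^2$ norm over the edges proves (3).

For $z\in[\frac12,\frac34]$ we have $|u(x',h(x'))-u(x',z)|^2\le\int_{h(x')}^1|\partial_zu|^2$. Integrate over $K_i$ and use the Poincaré inequality on $K_i$. This proves (4). ∎

### Placing the network in $M$

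Fix a principal orbit $\mathcal O\subset\partial M$ and let $\omega$ be its $q$-dimensional volume. Its slice representation is trivial. So a neighbourhood of $\mathcal O$ is equivariantly the product of $\mathcal O$ and a Euclidean half-ball, and $g_0$ agrees with the product metric along $\mathcal O$ (see [Lo, §5, Step 4]).

Rescale the half-ball coordinates by a small $\rho>0$. This gives a chart $\mathcal O\times\mathbb B$ in which $g_0$ is $(1+O(\rho))$-bi-Lipschitz to $g_{\mathcal O}+\rho^2dx^2$. We identify invariant sets and functions in the chart with sets and functions in $\mathbb B$. After integration over the orbits,
$$\begin{aligned}dv_{g_0}&=(1+O(\rho))\,\omega\rho^m\,dx,\\ |du|_{g_0}^2dv_{g_0}&=(1+O(\rho))\,\omega\rho^{m-2}|\nabla u|^2dx.\end{aligned}\tag{5}$$
On any invariant hypersurface, area is $(1+O(\rho))\omega\rho^{m-1}$ times Euclidean area.

Outside the chart, extend $\psi_t$ by the identity and $J\xi$ by $\xi_0$. Let $Y$ be the union of $Y_0$ and the complement of the chart. Then $Y$ is open, $Y/G$ is connected, and every $J\xi$ is constant on $Y$.

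Finally, let $\beta_i\ge0$ be translates of one smooth function of integral $1$, with $\beta_i$ supported in the interior of $\Sigma_i$. Let $\hat\beta_i$ be the invariant probability measure on $\partial M$ that projects to $\beta_i\,dx'$.

## 4. Changing the volume while keeping the energy

Suppose $q\ge1$. On $M_{\rm pr}$, write $g_0=g^\perp+g^\top$, the parts normal and tangent to the orbits. Let $\phi\ge0$ be a nonzero smooth function with compact support in the interior of $S$. For $s\in\mathbb R$ put
$$g_s=e^{2s\phi}g^\perp+e^{-2(m-2)s\phi/q}g^\top.\tag{6}$$
These are smooth invariant metrics on $M$, equal to $g_0$ near $\partial M$. We have $dv_{g_s}=e^{2s\phi}dv_{g_0}$, and $|du|_{g_s}^2=e^{-2s\phi}|du|_{g_0}^2$ for invariant $u$. Thus the measure $|du|_{g_s}^2dv_{g_s}$ does not depend on $s$.

**Proof of Theorem 4.** Along (6), the invariant spectrum and the boundary metric are constant. The volume $\int e^{2s\phi}dv_{g_0}$ has positive derivative and takes every value greater than $|\{\phi=0\}|_{g_0}$. We can choose $\phi$ so that this last number is as small as we wish. This proves part 1. It also proves part 2 when $\partial\mathcal F/\partial|M|\ne0$.

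Otherwise $\partial\mathcal F/\partial|M|=0$ and $\partial\mathcal F/\partial|\partial M|\neq0$. We use the independence of interior and boundary variations, as in [KM]. Consider the paths $e^{2s\varphi}g_0$, with $\varphi$ smooth and invariant. By analytic perturbation theory [Ka, Ch. VII], the derivatives of the branches issuing from an eigenvalue $\sigma$ are the eigenvalues of the form
$$q_{\varphi,\sigma}(u)=(n-2)\int_M\varphi|du|^2-(n-1)\sigma\int_{\partial M}\varphi u^2$$
on the invariant eigenspace. The derivative of $|\partial M|$ is $(n-1)\int_{\partial M}\varphi$.

The linear map
$$\varphi\longmapsto\Big((q_{\varphi,\sigma_k^G})_{k\le N},\ (n-1)\int_{\partial M}\varphi\Big)$$
has finite-dimensional, hence closed, image. Take uniformly bounded $\varphi_j$ that equal $\frac1{n-1}$ on $\partial M$ and tend to $\frac1{n-2}$ in the interior. Their images tend to $(0,|\partial M|)$, so some smooth $\varphi$ has exactly this image. Along its path, $\sigma_1^G,\dots,\sigma_N^G$ have zero derivative and $|\partial M|$ has positive derivative. Hence $\mathcal F$ has nonzero derivative. ∎

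An approximate version of (6) exists without any symmetry.

**Lemma 4.1.** *For any $G$ and any $\varepsilon>0$, there are invariant metrics $g^j$ with $|M|_{g^j}<\varepsilon$ such that $f_t^2g^j\rightsquigarrow f_t^2g_0$ for every continuous family $(f_t)_{t\in T}$ of smooth positive invariant functions.*

*Proof.* If $q\ge1$, take a constant sequence given by (6).

If $q=0$, then $M_{\rm pr}\to S$ is a finite covering. We modify the metric on $S$ and lift it. In coordinates, the energy density of a metric $g$ is $\langle\gamma\nabla u,\nabla u\rangle\,dx$, where $\gamma=\sqrt{\det g}\,g^{-1}$. Since $n\ge3$, every positive definite matrix $\gamma$ arises in this way, with
$$g=(\det\gamma)^{1/(n-2)}\gamma^{-1},\qquad dv_g=(\det\gamma)^{1/(n-2)}dx.$$

Fix $0<\tau<\frac12$. By Vitali's covering theorem, choose finitely many disjoint closed normal coordinate balls in the interior of $S$ that cover all but $\tau$ of its volume. Take them so small that the matrix $\gamma$ of $g_0$ satisfies $(1-\tau)\mathrm{Id}<\gamma<(1+\tau)\mathrm{Id}$ on each.

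Let $0\le\chi\le1$ be a cutoff supported in their interiors and equal to $1$ outside a set of volume at most $2\tau$. Let $w:\mathbb R\to[-1,1]$ be smooth, $1$-periodic and of mean zero, with $|w|=1$ outside a fraction $\tau$ of each period. In each ball put
$$\gamma^j=\gamma+(1-\tau)\,\chi(x)\,w(jx_3)\,\mathrm{diag}(1,-1,0,\dots,0).$$
Then $0<\gamma-(1-\tau)\mathrm{Id}\le\gamma^j\le2\,\mathrm{Id}$. So these matrices define smooth metrics $g^j$, equal to $g_0$ outside the balls and equivalent to $g_0$ uniformly in $j$.

Where $\chi\,|w(jx_3)|=1$, one diagonal entry of $\gamma^j$ is less than $2\tau$. There, Hadamard's inequality gives $\det\gamma^j\le2^n\tau$. Elsewhere in the balls, $\det\gamma^j\le2^n$. Hence
$$\limsup_j|M|_{g^j}\le C\tau^{1/(n-2)},$$
with $C$ independent of $\tau$. Fix $\tau$ so that this is less than $\varepsilon$, and discard finitely many $j$.

To prove convergence, uniform equivalence and density allow us to assume that $t_j=t$ and that $u$ is smooth. Let $v_j\rightharpoonup v$. The difference $E_t^j(u,v_j)-E_t(u,v_j)$ is a finite sum of terms
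$$\int w(jx_3)\,\varphi\,\partial_lv_j\,dx=-\int w(jx_3)\,(\partial_l\varphi)\,v_j\,dx,\qquad l\in\{1,2\},$$
where $\varphi$ is smooth, compactly supported and independent of $j$. These terms tend to zero, because $w(jx_3)\rightharpoonup0$ and $v_j\to v$ strongly in $L^2$. ∎

## 5. Proofs of Theorems 1 and 2

For Theorem 2, set $A=|\partial M|_{g_0}$. In both proofs $\kappa=1/A$, the maps $P$ and $J$ are those of Section 3, and $\nu^0$ is the normalised area measure of $(\partial M,g_0)$. Constants $C$ are independent of $\delta,\rho,t,u$, and $o(1)$ refers to $\delta\to0$.

### The common construction

Let $0<\rho\le\delta$, and define $L$ by
$$L^{n-2}\omega\rho^{m-2}\delta=A.$$
Let $0\le\chi\le1$ be a cutoff in $\mathbb B$ equal to $1$ on $U$. For $0<\varepsilon<L$ put
$$f_t=\big(\varepsilon+(L-\varepsilon)\chi\big)\circ\psi_t^{-1},\qquad g_t=f_t^2g_0.$$
Since $f_t=L$ on $U_t$, (5) gives $E_t(u)\ge(1-o(1))\delta^{-1}\int_{U_t}|\nabla u|^2dx$. By (3), and by (4) with $h=0$,
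$$Q_t(Pu)\le(1+o(1))E_t(u),\qquad\int(u-P_iu)^2d\hat\beta_i\le C\delta E_t(u).\tag{7}$$

Fix $\delta$ and $\rho$. As $\varepsilon\to0$ and $\operatorname{supp}\chi$ shrinks to $U$, the contributions of $M\setminus U_t$ to $E_t(J\xi)$ and to the volume tend to zero, uniformly in $t$. By (2) and (5), we can therefore choose $\varepsilon$ and $\chi$ so that
$$E_t(J\xi)\le(1+o(1))Q_t(\xi)\tag{8}$$
and
$$|M|_{g_t}\le CL^n\rho^m\le C\,\delta^{-n/(n-2)}\rho^{2q/(n-2)}.\tag{9}$$

The next lemma finishes both proofs.

**Lemma 5.1.** *Let $(g_t,1/A,\nu,P,J)$ be an $\frac12\eta_1$-good system in which only $g_t$ depends on $t$. Suppose that $|M|_{g_t}<V$ for all $t$. Let $\hat g$ be an invariant metric whose boundary area measure is $A\nu$. Then there is an invariant metric $g$, equal to $\hat g$ near $\partial M$, with $|M|_g=V$ and $\sigma_k^G(g)=a_k$ for $1\le k\le N$. If $\hat g$ and the $g_t$ are conformal to $g_0$, then so is $g$.*

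*Proof.* Let $0\le\chi_j\le1$ be invariant cutoffs equal to $1$ near $\partial M$ and supported within distance $1/j$ of it. By dominated convergence,
$$(1-\chi_j)g_t+\chi_j\hat g\rightsquigarrow g_t,$$
and the volumes converge uniformly in $t$. By Lemma 2.3, for a large $j$ these metrics form an $\eta_1$-good system with volumes less than $V$. Call them $g_t'$.

Choose a nonzero smooth invariant $\zeta\ge0$ supported in $Y\setminus\partial M$. There is a unique $s(t)>0$ for which $(1+s(t)\zeta)g_t'$ has volume $V$, and it depends continuously on $t$. This change does not decrease $E_t$. It leaves $E_t(J\xi)$ unchanged, since $J\xi$ is constant on $Y$. So the system is still $\eta_1$-good.

The boundary area measure is now $A\nu$, and $\kappa=1/A$. Hence the $\lambda_k(t)$ are the invariant Steklov eigenvalues of these metrics. Apply Lemma 2.2. ∎

### Proof of Theorem 1

Since $q\ge1$, for each $\delta$ we can choose $\rho$ so small that the right side of (9) is less than $V$. Put
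$$\nu=(1-\tau)\sum_i\mu_i\hat\beta_i+\tau\nu^0,$$
and assign the last term to the index $0$ in (c).

Once all earlier parameters are fixed, the Poincaré and trace inequalities give $\int(u-P_0u)^2d\nu^0\le C'E_t(u)$, with $C'$ independent of $t$ and $u$. Choose $0<\tau\le\min(\delta,\delta/C')$. By (7) and (8), the system is $o(1)$-good.

The measure $\nu$ is smooth, positive and invariant. So $A\nu$ is the boundary area measure of an invariant metric $\hat g$ conformal to $g_0$. For small $\delta$, Lemma 5.1 proves the theorem. ∎

### Proof of Theorem 2

Let $\partial'$ be the union of the boundary components that do not meet $\mathcal O$. It may be empty. Put $\theta=1-\nu^0(\partial')>0$. Choose $\mu<\theta/N$ in Lemma 2.1, and take $\rho=\delta$.

Let $\zeta_Y\ge0$ be a smooth invariant function with $\{\zeta_Y>0\}=Y$. The set $Y$ contains $\partial'$ and $K_0$, and $Y/G$ is connected. The Poincaré and trace inequalities on compact subdomains of $Y$ therefore give
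$$\int_{\partial'}(u-P_0u)^2d\nu^0\le C_\delta\int_M\zeta_Y|du|^2_{g_0}dv_{g_0}\qquad(u\in H).$$
Replace $f_t^{n-2}$ by $f_t^{n-2}+L'\zeta_Y$, with $L'$ so large that the right side is at most $\delta E_t(u)$. The estimates (7) and (8) remain valid. Put
$$\nu=(1-\tau)\Big(\sum_{i\ge1}\mu\hat\beta_i+(\theta-N\mu)\hat\beta_0+\nu^0|_{\partial'}\Big)+\tau\nu^0.$$
Assign the $i$-th term of the sum to the index $i$, and everything else to the index $0$. For $\tau$ chosen as in the previous proof, the system is $o(1)$-good.

Fix $\delta$ so that it is $\frac14\eta_1$-good. By Lemmas 4.1 and 2.3, we may replace $f_t^2g_0$ by $f_t^2g^j$ and obtain an $\frac12\eta_1$-good system whose volumes are at most $(\max f_t)^n|M|_{g^j}<V$.

The invariant measures $\nu$ and $\nu^0$ agree on $\partial'$, and $G$ permutes the remaining boundary components transitively. So they give the same mass to every boundary component. Moser's theorem [Mo] then gives an equivariant diffeomorphism $\Theta$ of $M$ with $\Theta^*\nu^0=\nu$. To see the equivariance, build Moser's vector field from an invariant solution of $\Delta_{\partial M}\varphi=d\nu/d\nu^0-1$, and extend it through an equivariant collar.

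Apply Lemma 5.1 with $\hat g=\Theta^*g_0$. The metric $(\Theta^{-1})^*g$ has all the required properties. ∎

## 6. Proof of Theorem 3

We first remove almost all the volume outside the network by an isotopy.

**Lemma 6.1.** *Fix $\delta$ and $\rho$. For every $\varepsilon>0$ there is an equivariant embedding $F_1:M\to M$, equivariantly isotopic to the identity and equal to it near $U$, with $|F_1(M)\setminus U|_{g_0}<\varepsilon$.*

*Proof.* Let $S'=S\setminus U$. Since $S$ is connected, each component of $S'$ contains a component of $\mathbb B\setminus U$. So each component of $S'$ has nonempty boundary.

By Vitali's theorem, choose finitely many disjoint closed coordinate balls in the interior of $S'$ whose preimages cover all but less than $\varepsilon$ of the volume of $M\setminus U$.

In each component containing one of these balls, push a small piece of the boundary inwards along a compactly supported vector field. This gives an embedding $\iota:S'\to S'$ whose image misses an open set $\mathcal U$ that meets each of these components.

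There is a compactly supported isotopy of the interior of $S'$ whose final map $\varphi$ sends all the balls into $\mathcal U$. Indeed, since $m\ge2$, an isotopy can move their centres into $\mathcal U$. Precede it by an isotopy that shrinks each ball sufficiently towards its centre.

The image of $\varphi^{-1}\circ\iota$ misses all the balls. This map is generated by compactly supported time-dependent vector fields on $S'$. Their horizontal lifts generate $F_1$. ∎

Let $v_*$ be the Lebesgue measure of $\bigcup D_i$. Define $\rho$ by
$$(\omega\rho^mv_*)^{(2-n)/n}\,\omega\rho^{m-2}\,\delta=1.\tag{10}$$
The total exponent of $\rho$ is $-2q/n$. Since $q\ge1$, we get $\rho=c\,\delta^{n/(2q)}\to0$ as $\delta\to0$. Choose $F_1$ so that
$$|\psi_tF_1(M)\setminus U_t|_{g_0}\le\delta^2\omega\rho^m\qquad(t\in T).\tag{11}$$

Let $\beta=\sum\mu_i\beta_i$. For a large number $R$, to be chosen after $\delta$, put
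$$h_R(x')=\delta\beta(x')\sin^2(Rx_1).$$
Fix a smooth function $\vartheta$ with $\vartheta(0)=1$ and $\vartheta(z)=0$ for $z\ge\frac14$. For small $\delta$, the formula
$$F_2(x',z)=\big(x',\,z+h_R(x')\vartheta(z)\big)$$
defines an equivariant embedding $M\to M$. Scaling $h_R$ to zero gives an isotopy to the identity. Set $F_t=\psi_tF_1F_2$, so that
$$\Omega_t:=F_t(M)=\psi_tF_1(M)\setminus\{0\le z<h_R(x')\}.$$

Consider the system with
$$g_t=F_t^*g_0,\qquad\kappa_t=|\Omega_t|^{(2-n)/n},\qquad J_t\xi=(J\xi)\circ F_t,$$
and with $\nu_t$ the normalised boundary area measure of $g_t$. Each $F_t$ fixes the boxes $K_i$ pointwise, so we may keep $P$ and compute on $\Omega_t$. Here $\lambda_k(t)=\bar\sigma_k^G(\Omega_t,g_0)$. By Lemma 2.2, it suffices to show that the system is $o(1)$-good.

**Conditions (a) and (b).** By (5) and (11), $|\Omega_t|=(1+o(1))\omega\rho^mv_*$, uniformly in $R$ and $t$. By (10), the integrand of $E_t$ in the chart is therefore
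$$(1+o(1))\,\delta^{-1}|\nabla u|^2dx.\tag{12}$$
Since $\Omega_t\supset U_t\cap\{z\ge\frac12\}$, (3) gives (b). By (2) and (11),
$$E_t(J_t\xi)\le(1+o(1))\,\delta^{-1}(\delta+C\delta^2)\,Q_t(\xi),$$
which gives (a).

**Condition (c).** Let $\Gamma_i$ be the graph of $h_R$ over $\{\beta_i>0\}$. Let $\Gamma_*$ be the rest of $\partial\Omega_t$; it does not depend on $R$. Assign $\Gamma_i$ to the index $i$, and $\Gamma_*$ to the index $0$.

As $R\to\infty$ with $\delta$ fixed, the Euclidean area element on $\Gamma_i$ is
$$\big(\delta R\,\mu_i\beta_i\,|\sin 2Rx_1|+O(1)\big)dx',\qquad\text{and}\qquad\int\beta_i|\sin2Rx_1|\,dx'\to\frac2\pi.$$
Thus $|\partial\Omega_t|\to\infty$. For $R$ large in terms of $\delta$, we have $\nu_t(\Gamma_i)=\mu_i+o(1)$ and $\nu_t(\Gamma_*)=o(1)$. Moreover, $\nu_t|_{\Gamma_i}$ projects to a measure at most $C\,dx'$, with $C$ independent of $\delta$. By (4) and (12),
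$$\int_{\Gamma_i}(u-P_iu)^2d\nu_t\le C\delta E_t(u).$$

Define $\Omega_t^-$ like $\Omega_t$, with $\delta\beta$ in place of $h_R$. It is a smooth connected subdomain of $\Omega_t$, independent of $R$. It contains $K_0$, and its boundary contains $\Gamma_*$. The Poincaré and trace inequalities on this compact family of domains give
$$\int_{\Gamma_*}(u-P_0u)^2d\nu_t\le\frac{C_\delta}{|\partial\Omega_t|}E_t(u),$$
with $C_\delta$ independent of $R$ and $t$. For large $R$ this is at most $\delta E_t(u)$. This proves (c), and Theorem 3. ∎

## 7. Upper bounds and sharpness

We use the following result [GNY, Theorem 1.1].

> Let a metric space have precompact balls, each covered by at most $N_0$ balls of half its radius. Let $\nu$ be a nonatomic Radon probability measure on it. For every $k\ge1$ there are $k$ annuli $\{r_i\le d(y_i,\cdot)<R_i\}$, each of measure at least $c(N_0)/k$, whose doubles $\{r_i/2\le d(y_i,\cdot)<2R_i\}$ are disjoint.

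To each annulus we associate the usual cutoff. It equals $1$ on the annulus, vanishes outside its double, and has slopes $2/r_i$ and $1/R_i$ in between. If $r_i=0$ there is no inner slope.

### Proof of Theorem 5

Write points of $\mathbb R^n$ as $(y,z)\in\mathbb R^{n-1}\times\mathbb R$. Put $r=|y|$ and $R=\max_\Omega r$.

The domain $\Omega$ meets the axis. Otherwise it would be a product with $S^{n-2}$, and so not contractible. By connectedness and invariance, the projection $(y,z)\mapsto y$ maps $\Omega$, and hence $\partial\Omega$, onto the ball $\{|y|\le R\}$. This projection does not increase area.

Divide $[R/2,R]$ into $2k+2$ intervals of length $\ell=R/(4k+4)$. Over at least $k+1$ of them, $\Omega$ has volume at most $|\Omega|/(k+1)$. On each of these take the tent function $u(r)$ of slope $1$. Then
$$\int_\Omega|\nabla u|^2\le\frac{|\Omega|}{k+1},\qquad\int_{\partial\Omega}u^2\ge\int_{|y|\le R}u^2dy\ge c_nR^{n-2}\ell^3.$$
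By min–max,
$$\sigma_k^G\le C_nk^2|\Omega|\,R^{-n-1}.\tag{13}$$

Next, push the normalised boundary measure to $\mathbb R^2$ by $(r,z)$. The result is nonatomic, since orbits have dimension at most $n-2$. The quoted theorem gives $k+1$ cutoffs with disjoint positivity sets and uniformly bounded planar Dirichlet integrals. As invariant functions on $\Omega$, they have energy at most $C_nR^{n-2}$ and squared boundary norm at least $c|\partial\Omega|/k$. Hence
$$\sigma_k^G\,|\partial\Omega|\le C_nkR^{n-2}.\tag{14}$$

Raise (13) to the power $n-2$, raise (14) to the power $n+1$, and multiply. This gives the stated inequality, and so boundedness for $\alpha=\frac{n+1}{2n-1}$. The isoperimetric inequality then gives boundedness for smaller $\alpha$.

For the converse, Longa [Lo, §7] constructs invariant domains $\Omega_j$, $j\ge2$, diffeomorphic to a ball, with
$$\sigma_1^G(\Omega_j)\ge cj^{-2},\qquad|\partial\Omega_j|\ge cj^n,\qquad|\Omega_j|\le Cj^{n-1}.$$
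If $\alpha>\frac{n+1}{2n-1}$, the exponent of the volume is negative. The normalised eigenvalue of $\Omega_j$ is then at least $c\,j^{((2n-1)\alpha-n-1)/n}$, which tends to infinity. ∎

### Proof of Proposition 6

**Part 1.** We adapt Cheng's nodal argument [Ch]. By [Il], $M/G$ has a finite triangulation in which the nonprincipal orbits form a subcomplex. So $\ell=\dim H_1(S;\mathbb Z/2)$ is finite. We show that the multiplicity is at most $2\ell+3$.

Let $u$ be an invariant eigenfunction for $\sigma_1^G$. It changes sign. Suppose that $\{u>0\}\cap\operatorname{int}M$ is a disjoint union of two nonempty invariant open sets. Let $u_1,u_2\in H$ be the restrictions of $u$ to them, extended by zero. Testing the equation with $u_i$ gives $\int_M|du_i|^2=\sigma_1^G\int_{\partial M}u_i^2$. A nontrivial combination of $u_1,u_2$ with zero boundary mean is therefore an eigenfunction. It vanishes on $\{u<0\}$, contradicting unique continuation.

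So $\{u>0\}\cap\operatorname{int}M$ has connected quotient. The principal orbit theorem, applied to this open set, shows that $\{u>0\}$ is connected in the surface $\operatorname{int}S$. The same holds for $\{u<0\}$.

On $\operatorname{int}S$, eigenfunctions solve $\operatorname{div}(\Lambda\nabla u)=0$, where $\Lambda>0$ is the orbit volume. Fix a point $p$ and normal coordinates at $p$. A nonzero solution vanishes to finite order there, and its leading Taylor term is a homogeneous harmonic polynomial in two variables. So vanishing to order at least $d$ imposes at most $2d-1$ linear conditions.

Suppose the multiplicity is at least $2\ell+4$. Then some eigenfunction $u$ vanishes at $p$ to an order $d\ge\ell+2$. There are short rays $s_1^+,s_1^-,\dots,s_d^+,s_d^-$ from $p$, in cyclic order, on which $u$ has the indicated signs.

For $1\le i\le d-1$, take a loop $c_i^+$ that leaves $p$ along $s_i^+$, stays in $\{u>0\}$, and returns along $s_{i+1}^+$. Take also a loop $c_i^-$ that leaves along $s_i^-$, stays in $\{u<0\}$, and returns along $s_d^-$. The loops $c_i^+$ and $c_j^-$ meet only at $p$, and they cross there exactly when $i=j$. Their intersection matrix modulo $2$ is the identity. Hence $d-1\le\ell$, a contradiction.

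**Part 2.** Give $M/G$ the quotient distance of $g_0$. It inherits the covering property from $M$. Push forward the normalised area measure of $(\partial\Omega,g)$; the result is nonatomic because $G$ is finite.

The quoted theorem gives two invariant cutoffs $u_1,u_2$ with disjoint positivity sets and $\int_{\partial\Omega}u_i^2\ge c|\partial\Omega|_g$. The preimage of a ball of radius $r$ has $g_0$-volume at most $Cr^n$. By conformal invariance,
$$\int_M|du_i|_g^n\,dv_g=\int_M|du_i|_{g_0}^n\,dv_{g_0}\le C.$$
Hölder's inequality gives $\int_\Omega|du_i|_g^2dv_g\le C|\Omega|_g^{(n-2)/n}$. Hence $\bar\sigma_1^G(\Omega,g)\le C$. ∎
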